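\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Global superintegrability of separable oscillators and the Bateman pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobi last multiplier gives every sum of two one-dimensional Hamiltonians a third first integral, but only locally. In this paper, we determine when additional integrals exist on the whole phase space. For a sum of \(n\) natural Hamiltonians with arbitrary smooth potentials, we find the exact number of independent smooth integrals. We then find the exact number of real-analytic integrals, under a mild endpoint condition, whenever all the potentials have critical points or one of them is a monotone wall. In two dimensions we classify all analytically superintegrable pairs, except pairs of two monotone potentials that are both bounded above. The answer contains an infinite-dimensional family of barriers, which obey a continuation condition that has no counterpart for isochronous wells. Finally, the Bateman pair is shown to have a smooth third integral but no analytic one.
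\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A Hamiltonian system with \(n\) degrees of freedom is maximally superintegrable if it has \(2n-1\) independent first integrals. Near any point that is not an equilibrium, that many integrals exist by the flow-box theorem. The question is therefore whether they can be chosen single-valued and regular everywhere (see \cite{ABG} for a discussion). We study it for
\begin{equation}\label{H}
H=\sum_{j=1}^n H_j,\qquad H_j=\frac{p_j^2}{2}+V_j(q_j),\qquad n\geq 2,
\end{equation}
on \(M=T^*J_1\times\cdots\times T^*J_n\), where the \(J_j\subset\R\) are open intervals. The Hamiltonian vector field is \(X=\sum_jX_j\), with \(X_j=p_j\partial_{q_j}-V_j'\partial_{p_j}\); its flow need not be complete. By an \emph{integral} we mean a function \(K\), defined on all of \(M\), with \(XK=0\). We denote by \(N_\infty\) the largest number of smooth integrals whose differentials are independent on a dense open set, and by \(N_{\rm an}\) the corresponding number of real-analytic integrals. \\

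Sinha and Ghosh \cite{SG} used the last multiplier to obtain a third conserved quantity for \(n=2\), identified it as a difference of angle variables, and treated the Bateman pair by the same method. Their quantity is in general multi-valued or singular. The closest global result is due to Gravel \cite{Gravel}: if both potentials have a local minimum, superintegrability amounts to isochronicity with commensurable periods. The necessity there comes from the closure of bounded orbits \cite{Nekh}, and Gravel remarks that it fails without the minima. For integrals polynomial in the momenta, many examples have been built from ladder functions and from Heisenberg-type functions \cite{Marq,GKNN,MSW}. Near equilibria with nondegenerate linear part, analytic integrals are studied through normal forms \cite{Zung,MR}. It is also known that scattering tends to produce superintegrability \cite{AF}, and that smooth and analytic integrability can differ \cite{BT,KT}. \\

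In this paper, we assume neither bounded motion, nor nondegenerate equilibria, nor polynomial dependence on the momenta. Theorem \ref{smooth} gives \(N_\infty\) for all smooth potentials; it is the global form of the result of \cite{SG} and extends that of \cite{Gravel}. Our main results are Theorems \ref{analytic} and \ref{plane}, which concern \(N_{\rm an}\). They show that a single monotone wall makes the whole system maximally superintegrable. If instead every potential has a critical point, only free particles, isochronous wells and certain explicit barriers contribute additional integrals. In two dimensions, Theorem \ref{plane} leaves only one type of pair undecided, and it is complete for polynomial potentials. \\

The paper is arranged as follows. Section (\ref{smoothsec}) deals with smooth integrals and Section (\ref{ansec}) with analytic ones. Section (\ref{planesec}) contains the two-dimensional classification and examples. The Bateman pair is treated in Section (\ref{Bsec}), and Section (\ref{dsec}) states what remains open.

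\section{Jacobi last multiplier and smooth first integrals}\label{smoothsec}
For \(n=2\), the constant last multiplier leads to the quantity \cite{SG}
\begin{equation}\label{Theta}
\Theta=\int\frac{dq_2}{p_2}-\int\frac{dq_1}{p_1}=t_2-t_1,
\end{equation}
where \(t_j\) is the time along the orbits of \(X_j\). To make a global integral out of \(\Theta\), one has to deal with the periods of \(t_j\) and with the orbits near which \(t_j\) is singular. In the smooth category only the periods matter. \\

We do not count equilibria as periodic orbits. If some \(X_j\) has no periodic orbit, put \(r=1\). Otherwise, put
\begin{equation}
r=\max\,\dim_{\Q}\,(\Q\omega_1+\cdots+\Q\omega_n),
\end{equation}
where the maximum is over all choices of one periodic orbit of each \(X_j\), with frequency \(\omega_j\).

\begin{theorem}\label{smooth}
For arbitrary \(V_j\in C^\infty(J_j)\), one has \(N_\infty=2n-r\). The upper bound also holds for integrals of class \(C^1\).
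\end{theorem}

Consider one factor and drop its index. A \emph{tube} is a set \(U=U'\cap H^{-1}(I)\), where \(U'\) is an open invariant set without equilibria and \(I\) is a bounded open interval with \(\bar I\subset H(U')\). We require that each level set of \(H\) in \(U'\) be a single orbit, that \(U'\cap H^{-1}(\bar I)\) be closed in \(T^*J\), and that one of the following hold:
\begin{itemize}
\item there is a smooth function \(t\) on \(U'\) with \(\dot t=1\) (an \emph{escaping} tube);
\item \(U'\) has coordinates \(E=H\) and \(\theta\in\R/2\pi\Z\) with \(\dot\theta=\omega(E)\), where either \(\omega\) is constant or \(\omega'\) has no zero (a \emph{periodic} tube).
\end{itemize}

\begin{lemma}\label{tubes}
There is a countable family of disjoint tubes with dense union.
\end{lemma}

\textit{Proof -} It suffices to find a tube in every nonempty open invariant set \(O\), since then any maximal disjoint family has dense union. Take \((q_0,p_0)\in O\) with \(p_0\neq0\) and energy \(E_0\). On each side of \(q_0\), either \(V\leq E_0\) throughout, or \(V>E_0\) at some point. In the first case, orbits through \(q_0\) with energy above \(E_0\) do not turn on that side. In the second case, those with energy slightly above \(E_0\) turn within a fixed compact interval.

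By Sard's theorem, the critical values of \(V\) on these compact intervals form a compact null set. Choose an open interval \(I'\), slightly above \(E_0\), that avoids it. For \(E\in I'\), the turning points that exist are simple and depend smoothly on \(E\). Let \(U'\subset O\) be the union of the orbits through the points \((q_0,p)\) with \(pp_0>0\) and energy in \(I'\). The time from this section makes \(U'\) an escaping tube, unless there are two turning points. In that case the orbits are periodic, and we shrink \(I'\) so that \(\omega\) is constant or \(\omega'\neq0\).

For \(\bar I\subset I'\), the set \(U'\cap H^{-1}(\bar I)\) is defined by \(H\in\bar I\) and by non-strict inequalities between \(q\) and the turning points. If there is no turning point, the sign of \(p\) is fixed instead, and \(|p|\) is bounded away from zero. In either case the set is closed. \(\square\) \\

\textit{Proof of Theorem \ref{smooth} -} Let \(W=U_1\times\cdots\times U_n\) be a product of tubes. If one of them, say \(U_1\), is escaping, we have \(n-1\) conserved quantities on \(\prod_j U'_j\), namely
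\[
t_j-t_1\quad(U_j\text{ escaping},\ j\neq1),\qquad \cos\big(\theta_j-\omega_j(E_j)t_1\big)\quad(U_j\text{ periodic}).
\]
If all the tubes are periodic, let \(\Lambda_W\) be the lattice of \(k\in\Z^n\) with \(k\cdot\omega(E)\equiv0\), and put \(r_W=n-{\rm rank}\,\Lambda_W\). For \(k\notin\Lambda_W\), the equation \(k\cdot\omega(E)=0\) defines a nowhere dense set. Hence \(\Lambda_W\) is the full lattice of relations of \(\omega(E)\) for a dense set of \(E\), and \(r_W\leq r\). The functions \(\cos(k\cdot\theta)\), for \(k\) in a basis of \(\Lambda_W\), are conserved.

In both cases we obtain \(n-r\) conserved quantities \(F_i^W\) which, together with \(H_1,\dots,H_n\), are independent on a dense open subset of \(W\). Multiply them by \(\chi_W=\prod_j\chi_j(H_j)\), where \(\chi_j\) is smooth, positive on \(I_j\) and zero elsewhere, and extend by zero. By the closedness in the definition of a tube, the results are smooth on \(M\). Now let \(W\) run over the products of the tubes of Lemma \ref{tubes}. For \(c_W>0\) decreasing fast enough, the series
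\[
K_i=\sum_Wc_W\chi_WF_i^W,\qquad i=1,\dots,n-r,
\]
converge with all derivatives on compact sets. On each \(W\) only one term is nonzero. Thus the \(K_i\) and \(H_j\) are independent on a dense open set, and \(N_\infty\geq2n-r\).

The upper bound is trivial for \(r=1\). Otherwise, take periodic orbits that realize \(r\). Near each, choose a periodic tube whose frequency either is constant and equal to that of the orbit, or has nonzero derivative. If \(k\in\Lambda_W\), then \(k_j=0\) for the tubes of the second kind, so \(k\) is a relation between the original frequencies. Hence \(r_W=r\). By Kronecker's theorem, for a dense set of \(E\) the orbit closures in \(W\) are the cosets of one fixed \(r\)-dimensional subtorus. Every continuous integral is therefore invariant under this subtorus on \(W\), and at most \(2n-r\) integrals of class \(C^1\) are independent there. \(\square\)

\section{Analytic first integrals of separable systems}\label{ansec}
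From now on the potentials are real-analytic and satisfy the following condition:
\begin{enumerate}
\item[(R)] Near each endpoint of \(J\), either \(V\) is unbounded above, or \(V\to-\infty\), or the endpoint is infinite and \(V\) is bounded below.
\end{enumerate}
This excludes artificial truncations of \(J\). It holds, for example, for every rational potential on a maximal interval without poles, and for every potential on \(\R\) that is bounded below. A potential without critical points is called a \emph{wall} if \(\sup V=\infty\), and a \emph{step} otherwise. \\

Let \(\kappa\neq0\), and let \(f\) be an even analytic function on \(\R\) with \(f(0)=0\) and \(|f'|<1\). The equations
\begin{equation}\label{param}
q=q_0+s+f(s),\qquad V=V_0+\frac{\kappa s^2}{2},\qquad s\in\R,
\end{equation}
define a potential on an interval. We call \(\lambda=\sqrt{-\kappa}\) its \emph{exponent}, taking \(\lambda>0\) or \(\lambda/i>0\). For \(\kappa>0\), these are the classical isochronous wells \cite{LL,GZ,Treschev}. Write \(f'(s)=s\,h(s^2)\), with \(h\) analytic near \([0,\infty)\), and define for small \(\xi\)
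\begin{equation}\label{Phi}
\Phi(\xi)=\exp\bigg(2\int_0^\xi h(u^2-\xi^2)\,du\bigg).
\end{equation}
We say that \(V\) is a \emph{ladder potential} if it has the form (\ref{param}) and either \(\kappa>0\), or \(\kappa<0\) and
\begin{enumerate}
\item[(M)] for some integer \(m\geq1\), \(\Phi^m\) agrees near \(0\) with a quotient of two functions analytic on all of \(\R\).
\end{enumerate}

\begin{theorem}\label{analytic}
Let the \(V_j\) be analytic and satisfy {\rm (R)}.
\begin{enumerate}
\item[(a)] If some \(V_j\) is a wall, then \(N_{\rm an}=2n-1\).
\item[(b)] Suppose that every \(V_j\) has a critical point. Let \(n_0\) be the number of constant potentials. Let \(\lambda_1,\dots,\lambda_\ell\) be the exponents of the ladder potentials, and let \(\rho\) be the rank of the lattice \(\Lambda=\{k\in\Z^\ell:\sum_jk_j\lambda_j=0\}\). Then
\begin{equation}\label{count}
N_{\rm an}=n+\rho+\max(n_0-1,0).
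\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Systems with a wall}
If the flows are complete, part (a) is elementary: one flows the other factors back to the instant of reflection at the wall. In general we pass to the space of orbits, in the spirit of \cite{Palais}. We use Grauert's theorem \cite{Grauert} that every connected, second-countable, Hausdorff real-analytic manifold embeds analytically in a Euclidean space. \\

\textit{Proof of Theorem \ref{analytic}(a) -} Let \(V_1\) be a wall. Each level set of \(H_1\) is a single orbit, which crosses \(p_1=0\) once and transversally. The time \(\tau\) elapsed since the crossing is thus an analytic function on \(M\) with \(X\tau=1\).

We claim that the relation of lying on the same orbit is closed. Denote the flow by \(\phi_t\), and suppose that \(x_k\to x\) and \(y_k=\phi_{t_k}(x_k)\to y\). Then \(t_k=\tau(y_k)-\tau(x_k)\) has a finite limit \(t\). In each factor, the orbit segments from \(x_k\) to \(y_k\) have energies in a bounded interval \([E_-,E_+]\). They stay away from each endpoint of \(J_j\), by the three alternatives in (R):
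\begin{itemize}
\item they cannot pass a point where \(V_j>E_+\);
\item they cannot return from a neighbourhood of an endpoint on which \(V_j<E_-\), since there is no turning point there;
\item near an infinite endpoint where \(V_j\) is bounded below, their speed is bounded, and so is their duration.
\end{itemize}
The segments therefore lie in a compact subset of \(M\). By continuous dependence on initial data, \(\phi_t(x)\) exists and equals \(y\).

The projection \(\pi\) onto the orbit space is open, so this space is Hausdorff, second-countable and connected. Each hypersurface \(\tau=c\) projects homeomorphically onto an open subset, and the transition maps \(\phi_{c'-c}\) are analytic. Hence the orbit space is an analytic manifold of dimension \(2n-1\), and \(\pi\) is an analytic submersion. Among the components of a Grauert embedding, choose \(2n-1\) that are independent at one point. Their pullbacks are the required integrals. \(\square\)

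\subsection{Reduction to one dimension}
We call a factor \emph{rigid} if every complex-valued analytic function on \(T^*J_j\) that is annihilated by a nonzero polynomial in \(X_j\) is annihilated by \(X_j\). By the Jordan form, a factor is non-rigid exactly when there is a global analytic function \(A\) such that
\begin{equation}\label{alt}
X_jA=\mu A\not\equiv0\quad\text{for a constant }\mu,\qquad\text{or}\qquad X_jA\not\equiv0,\quad X_j^2A=0.
\end{equation}
These are analytic analogues of the ladder and Heisenberg-type functions of \cite{Marq,GKNN,MSW}. The next lemma shows that an equilibrium in the other factors forces such functions to appear.

\begin{lemma}\label{jets}
Let \(y\) denote the variables of all factors except the \(j\)th, and let \(y_0\) be an equilibrium of \(X'=X-X_j\). If \(K\) is an analytic integral, its Taylor coefficients in \(y-y_0\) of order at most \(d\) span a finite-dimensional \(X_j\)-invariant space of analytic functions on \(T^*J_j\). In particular, \(X_jK=0\) if the \(j\)th factor is rigid.
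\end{lemma}

\textit{Proof -} Since \(X'\) vanishes at \(y_0\), it acts on \(d\)-jets at \(y_0\) by a constant matrix \(L_d\). The vector \(K_d\) of Taylor coefficients then satisfies \(X_jK_d=-L_dK_d\). If the factor is rigid, \(X_jK_d=0\) for every \(d\), and so \(X_jK=0\) by analyticity. \(\square\)

\subsection{Non-rigid potentials}
In this subsection we consider one factor, with vector field \(Y\), and a nonconstant potential with a critical point \(q_0\). We normalize \(V(q_0)=0\) and write \(E\) for the energy. There is a local coordinate \(s\) such that \(q=q_0+g(s)\), \(g(0)=0\), \(g'(0)=1\) and \(V=\alpha s^k\), with \(\alpha\neq0\) and \(k\geq2\). Then
\begin{equation}\label{Y0}
Y=\frac{Y_0}{g'(s)},\qquad Y_0=p\,\partial_s-k\alpha s^{k-1}\partial_p.
\end{equation}
We give \(s\) weight \(2\) and \(p\) weight \(k\), so that \(Y_0\) raises weights by \(k-2\). We shall pass to terms of lowest weight, a device familiar from \cite{Ziglin}.

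\begin{lemma}\label{nojordan}
If a formal series \(A(s,p)\) satisfies \(Y^2A=0\), then \(YA=0\). The same holds for \(Y_0\).
\end{lemma}

\textit{Proof -} Suppose that \(B=YA\neq0\), and let \(B_0\) be its part of lowest weight. From \(Y_0B=0\) and \(Y_0A=g'B\), we get \(Y_0B_0=0\) and \(Y_0A_0=B_0\) for a polynomial \(A_0\). The complex curve \(\Gamma:\ p^2/2+\alpha s^k=1\) is smooth and connected, so \(B_0\) is a constant \(b\) on it. The weighted dilates of \(\Gamma\) are dense in \(\mathbb{C}^2\), so \(b\neq0\). Thus \(ds/p=dA_0/b\) is exact on \(\Gamma\).

Let \(\alpha s_0^k=1\) and \(\eta=e^{2\pi i/k}\). Follow the broken line from \(s_0\) through \(0\) to \(\eta s_0\), and return on the other sheet. The integral of \(ds/p\) over this loop is
\[
\pm2(\eta-1)s_0\int_0^1\frac{du}{\sqrt{2(1-u^k)}}\neq0,
\]
a contradiction. The statement for \(Y_0\) is the case \(g(s)=s\). \(\square\) \\

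For \(k=2\), put \(\kappa=2\alpha\), \(\lambda=\sqrt{-\kappa}\) and \(z_\pm=p\pm\lambda s\). Then \(Y_0z_\pm=\pm\lambda z_\pm\) and \(z_+z_-=2E\). Separating the powers of \(z_+z_-\) in the Taylor series \(g'(s)=\sum_lg_ls^l\), we can write formally
\begin{equation}\label{c}
g'(s)=c(E)+Y_0\psi,\qquad c(E)=\sum_{l\geq0}g_{2l}\binom{2l}{l}\Big(\frac{E}{2\kappa}\Big)^l.
\end{equation}
The formal coordinates \(Z_\pm=z_\pm e^{\pm\lambda\psi/c}\) then satisfy
\begin{equation}\label{normal}
YZ_\pm=\pm\frac{\lambda}{c(E)}Z_\pm,\qquad Z_+Z_-=2E.
\end{equation}
Every formal series is uniquely a sum \(\sum_{m\in\Z}Z^{(m)}b_m(E)\), where \(Z^{(m)}=Z_+^m\) for \(m\geq0\) and \(Z^{(m)}=Z_-^{-m}\) for \(m<0\). The operator \(Y\) multiplies the \(m\)th term by \(m\lambda/c(E)\). \\

When \(V\) has the form (\ref{param}), we have \(g'=1+f'\) and \(c=1\), and we may take
\begin{equation}\label{psi}
\psi=-\frac1\kappa\int_0^ph\Big(\frac{2E-u^2}{\kappa}\Big)du.
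\end{equation}
Indeed, \(Y_0E=0\) and \(Y_0p=-\kappa s\) give \(Y_0\psi=s\,h(s^2)=f'(s)\). In this case the \(Z_\pm\) are analytic near the equilibrium and linearize \(Y\) there.

\begin{prop}\label{onedim}
A nonconstant analytic potential that satisfies {\rm (R)} and has a critical point is non-rigid if and only if it is a ladder potential. In that case there are an integer \(m\geq1\) and global analytic functions \(A^\pm\not\equiv0\) with \(YA^\pm=\pm m\lambda A^\pm\).
\end{prop}

\textit{Proof -} Suppose that the factor is non-rigid. Lemma \ref{nojordan} excludes the second alternative in (\ref{alt}), so \(YA=\mu A\) with \(\mu\neq0\). The Taylor series of \(A\) is nonzero at every point. A critical point with \(k\geq3\) is impossible, because \(Y\) raises weights there. At a nondegenerate critical point, Eq. (\ref{normal}) gives \(\mu=m\lambda/c(E)\) for some integer \(m\neq0\). Therefore \(c=1\), and \(\mu^2\) has the sign of \(-V''\) at every critical point. The critical points are thus all minima or all maxima, so there is only one.

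It follows that \(s\) is a global coordinate on \(J\), with range \((-s_-,s_+)\). By Eq. (\ref{c}) and analytic continuation,
\[
g'(s)+g'(-s)=2\qquad\text{for }|s|<\min(s_-,s_+).
\]
Hence \(0<g'<2\) there. If this minimum were finite, \(V\) would have a finite limit at a finite endpoint of \(J\), contrary to (R). So \(V\) has the form (\ref{param}).

Suppose further that \(\kappa<0\). Replacing \(p\) by \(-p\) if necessary, we may take \(m>0\), and we may take \(A\) real. Formally \(A=Z_+^mb(E)\). On the line \(s=0\), the function \(\psi\) is odd in \(p\) and satisfies \(e^{2\lambda\psi}=\Phi(p/\lambda)\). Consequently, near \(p=0\),
\[
\Phi(p/\lambda)^m=(-1)^m\frac{A(0,p)}{A(0,-p)}.
\]
Since \(A(0,\cdot)\) is analytic on \(\R\) and not identically zero, (M) holds. \\

Conversely, let \(V\) be a ladder potential. It suffices to construct \(A^+\), because \(A^-(s,p)=A^+(s,-p)\) will then do. If \(\kappa>0\), the argument of \(h\) in Eq. (\ref{psi}) is at least \(s^2\). So \(\psi\) is analytic everywhere, and we take \(A^+=Z_+\).

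Let \(\kappa<0\). The argument of \(h\) is now at least \(-2E/\lambda^2\), so \(Z_+\) is analytic on \(\{E<\delta\}\) for some \(\delta>0\). Write \(\Phi^m=v/w\), with \(v,w\) analytic on \(\R\); after cancelling a power of \(\xi\), we have \(w(0)\neq0\). The function
\[
a(\xi)=w(-\xi)\big(v(\xi)+w(\xi)\big)
\]
is analytic on \(\R\). Since \(\Phi(-\xi)=1/\Phi(\xi)\), the germ
\[
a\,\Phi^{-m/2}=w(\xi)w(-\xi)\big(\Phi^{m/2}+\Phi^{-m/2}\big)
\]
is even and positive. It therefore equals \(e^{\beta(E)}\), where \(E=\lambda^2\xi^2/2\) and \(\beta\) is analytic near \(0\). Shrink \(\delta\), and split the Cauchy integral for \(\beta\) over the circle \(|E|=\delta\) into its right and left halves. This gives \(\beta=\beta_1-\beta_2\), with \(\beta_1\) analytic on \((-\infty,\delta)\) and \(\beta_2\) analytic on \((-\delta,\infty)\).

Each orbit with \(E>0\) crosses \(s=0\) exactly once, with momentum \(p_0={\rm sgn}(p)\sqrt{2E}\). The time \(t\) since this crossing is analytic on \(\{E>0\}\). Define
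\[
A^+=Z_+^m\,e^{\beta_1(E)}\quad(E<\delta),\qquad A^+=p_0^m\,a(p_0/\lambda)\,e^{\beta_2(E)+m\lambda t}\quad(E>0).
\]
Both expressions satisfy \(YA^+=m\lambda A^+\). For \(0<E<\delta\), both equal \(p^m\Phi(p/\lambda)^{m/2}e^{\beta_1(E)}\) on \(s=0\). They thus agree on the overlap and define a global function. \(\square\)

\subsection{Counting the integrals}
\textit{Proof of Theorem \ref{analytic}(b) -} Number the ladder factors first. By Proposition \ref{onedim}, there are \(n-\ell-n_0\) rigid factors. Let \(K\) be an analytic integral. By Lemma \ref{jets}, \(X_jK=0\) for each rigid factor. Therefore \((S+X_{\rm f})K=0\), where \(S=\sum_{j\leq\ell}X_j\) and \(X_{\rm f}\) is the sum of the fields \(p_j\partial_{q_j}\) of the free factors.

Expand \(K\) at an equilibrium, using the coordinates \(Z_{j,\pm}\) in the ladder factors. On polynomials of each degree, \(S\) is diagonal, \(X_{\rm f}\) is nilpotent, and they commute. Hence \(SK=X_{\rm f}K=0\). Every monomial of \(K\) thus has a factor \(\prod_jZ_{j,+}^{a_j}Z_{j,-}^{b_j}\) with \(a-b\in\Lambda\). It follows that \(K\) is annihilated by \(\sum_{j\leq\ell}c_jX_j\) whenever \(c\in\mathbb{C}^\ell\) satisfies \(\sum_jk_jc_j\lambda_j=0\) for all \(k\in\Lambda\). Altogether, we have
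\[
(n-\ell-n_0)+(\ell-\rho)+\min(n_0,1)
\]
complex vector fields, independent at a generic point, that annihilate every analytic integral. Subtracting this number from \(2n\) gives the upper bound in Eq. (\ref{count}).

For the lower bound, take powers of the functions \(A_j^\pm\) so that they share the same \(m\). For \(k\in\Lambda\), put
\[
B_k=\prod_{k_j>0}(A_j^+)^{k_j}\prod_{k_j<0}(A_j^-)^{-k_j}.
\]
Then \(X_jB_k=mk_j\lambda_jB_k\), so \(B_k\) is an integral. Take \(k\) in a basis of \(\Lambda\). If \(n_0\geq2\), fix a free index \(i\) and add the angular momenta \(q_ip_j-q_jp_i\) for the other free indices \(j\). The matrix obtained by applying \(X_1,\dots,X_n\) to these functions has rank \(\rho+\max(n_0-1,0)\) at a generic point, whereas the \(X_j\) annihilate \(H_1,\dots,H_n\). All these functions are therefore independent over \(\mathbb{C}\). Their real and imaginary parts contain as many independent real integrals. \(\square\)

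\section{Two-dimensional oscillators}\label{planesec}
For \(n=2\), we can also treat a step paired with a potential that has a critical point. Let \(V\) be a step, which we take to be increasing, and put \(e=\sup V\). By (R), the upper endpoint of \(J\) is \(+\infty\). Fix \(q_*\in J\), put \(v_*=V(q_*)\), and let \(q(\cdot)\) be the inverse of \(V\). The time from \(q_*\) to the turning point is
\begin{equation}\label{T}
T(E)=\int_{q_*}^{q(E)}\frac{dq}{\sqrt{2(E-V(q))}},\qquad v_*<E<e.
\end{equation}
It tends to infinity as \(E\to e\), since the distance diverges and the speed is bounded. (Such thresholds are a known source of discontinuities in scattering \cite{GZcone}.) We call the step \emph{meromorphic} if \(bT\) extends analytically to \((v_*,\infty)\) for some analytic function \(b\not\equiv0\) on \((\inf V,\infty)\). An example is \(V=-1/q^2\) on \((0,\infty)\), with \(b(E)=E\).

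\begin{theorem}\label{plane}
Let \(n=2\), and let \(V_1,V_2\) be analytic, satisfy {\rm (R)}, and not both be steps. There is a global analytic integral independent of \(H_1,H_2\) if and only if one of the following holds:
\begin{enumerate}
\item[(i)] one of the potentials is a wall;
\item[(ii)] both are ladder potentials and \(\lambda_1/\lambda_2\in\Q\);
\item[(iii)] one is constant, and the other is constant or a meromorphic step.
\end{enumerate}
\end{theorem}

\textit{Proof -} By Theorem \ref{analytic}, we need only consider a step \(V_1\) and a potential \(V_2\) with a critical point. Put \(\sigma_\pm(E)=\big(q_*,\pm\sqrt{2(E-v_*)}\big)\) for \(E>v_*\). For \(E<e\), the flow of \(X_1\) carries \(\sigma_+(E)\) to \(\sigma_-(E)\) in time \(2T(E)\).

Suppose that the step is meromorphic. On \(\{H_1<e\}\), put \(A=b(H_1)\,t\), where \(t\) is the time since the turning point. For \(H_1>v_*\) and \(p_1\neq0\), we have
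\[
t=\int_{q_*}^{q_1}\frac{dq}{p}-{\rm sgn}(p_1)\,T(H_1),
\]
the integral being taken along the orbit. This formula extends \(A\) analytically to all of \(T^*J_1\), with \(X_1A=b(H_1)\). If \(V_2\) is constant, \(p_2A-b(H_1)q_2\) is a third integral. \\

Conversely, let \(K\) be a third integral, so that \(X_1K=-X_2K\not\equiv0\). We first show that \(X_1\) has no analytic eigenfunction with eigenvalue \(\mu\neq0\). Such a function would make \(e^{2\mu T}=A(\sigma_-)/A(\sigma_+)\) meromorphic at \(e\). If \({\rm Re}\,\mu=0\), this quotient has modulus one and hence a limit at \(e\), which is impossible as \(T\to\infty\) continuously. If \({\rm Re}\,\mu\neq0\), then \(T=O(|\ln(e-E)|)\). Abel's inversion formula
\[
q(v)-q_*=\frac{\sqrt2}{\pi}\int_{v_*}^v\frac{T(E)\,dE}{\sqrt{v-E}}
\]
would then keep \(q(v)\) bounded as \(v\to e\), a contradiction.

Thus \(X_1\) is nilpotent on the spaces of Lemma \ref{jets}, and it is nonzero on one of them. So there is a real analytic function \(A\) with \(B=X_1A\not\equiv0\) and \(X_1B=0\). On \(\{H_1<e\}\) we have \(B=b(H_1)\) with \(b\) analytic, and \(B(\sigma_+)\) continues \(b\) to \((\inf V_1,\infty)\). Since \(2bT=A(\sigma_-)-A(\sigma_+)\), the step is meromorphic. In particular,
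\[
2T=C\varepsilon^{-\nu}\big(1+O(\varepsilon)\big),\qquad\varepsilon=e-E,
\]
is a Laurent series with \(C\neq0\) and an integer \(\nu\geq1\). \\

It remains to exclude a nonconstant \(V_2\). We use the notation of Eq. (\ref{Y0}), with \(Y=X_2\), at a critical point of \(V_2\). If \(k=2\), each jet \(K_d\) is annihilated by a power of \(X_1\), hence by a power of \(Y\). By Eq. (\ref{normal}), \(Y\) acts on jets as zero on the terms with \(m=0\) and invertibly on the others. So \(YK_d=0\) for all \(d\), contradicting \(X_2K\not\equiv0\).

Let \(k\geq3\), and let \(F_\pm(\varepsilon,s,p)\) be the Taylor series of \(K\) restricted to \(\sigma_\pm\) in the first factor. Conservation of \(K\) gives
\begin{equation}\label{transfer}
F_+=\exp(2TY)F_-.
\end{equation}
Since \(Y\) raises weights, each coefficient in \((s,p)\) on the right is a finite sum of Laurent series in \(\varepsilon\). Give \(\varepsilon\) the weight \((k-2)/\nu\). Then \(2TY\) is the weight-preserving operator \(C\varepsilon^{-\nu}Y_0\) plus terms that raise the weight.

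We have \(YF_-\neq0\), for otherwise the integral \(X_2K\) would vanish on a transversal to the flow, and hence identically. Let \(P\) be the homogeneous component of \(F_-\) of lowest weight with \(Y_0P\neq0\). The components of lower weight are annihilated by \(Y\), so we may subtract them from both \(F_+\) and \(F_-\) in Eq. (\ref{transfer}). The component of lowest weight on the right is then \(\exp(C\varepsilon^{-\nu}Y_0)P\). This must be a polynomial, because the left side is a power series in variables of positive weight.

Put \(\varepsilon=1\), and split \(P\) into parts homogeneous in \((s,p)\). Consider those in one residue class of weights modulo \(k-2\), say \(P_0,\dots,P_D\), where \(P_d\) has weight \(w_0+d(k-2)\). For all large \(j\), the part of \(\exp(CY_0)P\) of weight \(w_0+j(k-2)\) vanishes. This says that
\[
Y_0^{\,j-D-1}\sum_{d=0}^DC^{-d}\,j(j-1)\cdots(j-d+1)\,Y_0^{\,D+1-d}P_d=0.
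\]
The sum lies in the image of \(Y_0\), on which \(Y_0\) is injective by Lemma \ref{nojordan}. So the sum vanishes for all large \(j\). The falling factorials are linearly independent polynomials in \(j\), whence \(Y_0^{D+1-d}P_d=0\), and thus \(Y_0P_d=0\), for every \(d\). This holds in every residue class and contradicts \(Y_0P\neq0\). \(\square\)

\subsection{Polynomial potentials}
A polynomial is never a step. If a polynomial of degree \(d\) has the form (\ref{param}), then \(|q|\) grows like \(|s|^{2/d}\), while \(q(s)-q(-s)=2s\); hence \(d=2\). Thus, for polynomial \(V_1,V_2\), a third analytic integral exists in exactly three cases: one of them has no real critical point; both are constant; or both are quadratic and \(V_1''/V_2''\) is the square of a rational number. \\

For instance, take \(V_1=q_1^3+\epsilon q_1\) and \(V_2=q_2^4\). There is an analytic third integral for \(\epsilon>0\). For \(\epsilon=0\) there is a smooth one but no analytic one. For \(\epsilon<0\) there is none of class \(C^1\) that is independent of \(H_1,H_2\) on a dense set.

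\subsection{A family of wells and barriers}
Take \(f(s)=c\big(\sqrt{1+s^2}-1\big)\) in Eq. (\ref{param}), with a constant \(|c|\leq1\). This family interpolates between the harmonic (\(c=0\)) and isotonic (\(c=\pm1\)) potentials. Here \(h(x)=c/\sqrt{1+x}\), and Eq. (\ref{Phi}) gives
\begin{equation}
\Phi(\xi)=\exp(2c\,{\rm artanh}\,\xi)=\Big(\frac{1+\xi}{1-\xi}\Big)^{c}.
\end{equation}
The behaviour at \(\xi=1\) shows that (M) holds if and only if \(c\) is rational. Two copies of the well (\(\kappa>0\)) are analytically superintegrable for every \(c\). Two copies of the barrier (\(\kappa<0\)) have, for every \(c\), a global smooth third integral, as well as the analytic integral \(Z_{1,+}Z_{2,-}\) near the equilibrium. However, they have a global analytic third integral \emph{only for rational} \(c\). The existence of a linearizing normal form at the equilibrium therefore does not decide the global problem. \\

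On the other hand, (M) holds whenever \(f\) is entire, since \(\Phi\) is then entire. So ladder barriers form an infinite-dimensional family; an example is \(f(s)=c(\cos s-1)\) with \(|c|<1\).

\subsection{The examples of Sinha and Ghosh}
The Holt system and the isotonic pair of \cite{SG} consist of isochronous wells with equal frequencies, so they fall under Theorem \ref{plane}(ii). The anisotropic oscillator does so exactly when its frequency ratio is rational. For two pendula, two P\"oschl--Teller wells, or even powers \(q_j^{\alpha_j}\) with \(\alpha_j\geq4\), the frequencies vary with the energy. Hence \(r=2\), and by Theorem \ref{smooth} the quantity (\ref{Theta}) cannot be replaced by a global third integral, even of class \(C^1\). Position-dependent masses \(m_j(q_j)>0\) are removed by the change of coordinates \(Q_j=\int\sqrt{m_j}\,dq_j\), after which our theorems apply under their stated hypotheses.

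\section{Global integrals of the Bateman pair}\label{Bsec}
For the Bateman pair \cite{Bateman}, we use the Hamiltonian of \cite{SG},
\begin{equation}
H_{\rm B}=H_\omega+H_\gamma,\qquad H_\omega=p_xp_y+\omega^2xy,\qquad H_\gamma=-\gamma(xp_x-yp_y),
\end{equation}
on \(\R^4\), with \(\gamma,\omega>0\). The functions \(H_\omega\) and \(H_\gamma\) are independent integrals.

\begin{prop}
The Bateman pair has \(N_\infty=3\) and \(N_{\rm an}=2\).
\end{prop}

\textit{Proof -} In the variables \(w=p_y+i\omega x\) and \(\zeta=p_x+i\omega y\), the equations of motion are
\[
\dot w=(i\omega-\gamma)w,\qquad\dot\zeta=(i\omega+\gamma)\zeta,
\]
and \(w\bar\zeta=H_\omega-i(\omega/\gamma)H_\gamma\). A monomial \(w^a\bar w^b\zeta^c\bar\zeta^d\) is conserved if and only if \(a+b=c+d\) and \(a+c=b+d\), that is, \(a=d\) and \(b=c\). Near the origin, every analytic integral is thus a power series in \(H_\omega\) and \(H_\gamma\). By analyticity, it is functionally dependent on them everywhere. On the other hand, consider
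\begin{equation}
K=\exp\big(-|w\bar\zeta|^{-2}\big)\cos\Big(\arg w+\frac{\omega}{\gamma}\ln|w|\Big),
\end{equation}
extended by zero where \(w\bar\zeta=0\); flat factors are used in the same way in \cite{BT}. The phase is conserved, and up to a constant it is \(\omega\) times the quantity \(\Theta_2\) of \cite{SG}. On bounded sets, the derivatives of the cosine grow at most like powers of \(|w\bar\zeta|^{-1}\), so \(K\) is smooth. Since \((w,w\bar\zeta)\) are coordinates for \(w\neq0\), the integrals \(K,H_\omega,H_\gamma\) are independent on a dense open set. \(\square\)

\section{Discussion}\label{dsec}
We have determined when the local quantities supplied by the last multiplier can be replaced by global integrals. For smooth integrals, the only obstruction comes from the frequencies of bounded motion. Analytic integrals are also obstructed by equilibria: by Lemma \ref{jets}, an equilibrium in the remaining factors forces a factor either to drop out or to carry an eigenfunction or a Jordan block. Such a function must exist globally, and for barriers this produces the condition (M). \\

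The smooth count is complete, but the analytic one is not. We have not treated potentials that violate (R), systems with \(n\geq3\) that contain a step and no wall, or pairs of two steps. In the last case neither factor has an equilibrium, so Lemma \ref{jets} is unavailable. Two meromorphic steps do have the third integral \(b_2(H_2)A_1-b_1(H_1)A_2\), with \(A_j\) as in the proof of Theorem \ref{plane}. We do not know whether other pairs of steps can be analytically superintegrable.

\end{document}
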